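# Desorption from disordered porous materials: a macroscopic avalanche without an equilibrium transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze rigorously the lattice-gas model of a fluid in a three-dimensional random matrix with wetting walls. In mean-field density functional theory, the desorption branch of a sample with no free surface can jump, and we locate a jump exactly at the spinodal of the bulk liquid. At low temperature and moderate wetting this jump is present if and only if the pore space percolates. In a sample of size $L$ it is shifted by an amount proportional to $(\ln L)^{-4/3}$, whose prefactor we determine. We also prove that, in a range of porosities above the percolation threshold, the exact model has no phase transition at any temperature or chemical potential. A first-order transition out of equilibrium therefore needs no equilibrium counterpart.

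---

A liquid condensed in a porous glass or a gel often leaves it abruptly, at a pressure below that at which it entered. Kierlik, Monson, Rosinberg, Sarkisov and Tarjus [1] studied this hysteresis by solving the mean-field equations of a disordered lattice gas numerically. They concluded that it does not require an equilibrium transition, and they observed jumps in the desorption branch. Later work refined the finite-size analysis [2] and showed that an external surface can initiate desorption by depinning [3]. In model aerogels without a surface, bubbles were found to appear very close to the bulk spinodal [4]. For the random-field Ising model, scaling and instanton arguments attribute the switching to rare droplets [5,6]. Exact results for the lattice gas exist on tree-like graphs [7], but in three dimensions the evidence known to us is numerical or heuristic. Three questions remain. Does a jump survive in an infinite sample, and where? How is this limit approached? Can a jump occur when the true Gibbs state, and not only its mean-field approximation, is free of transitions?

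In this letter we answer these questions with proofs, for walls that attract the fluid at least as strongly as the fluid attracts itself. We show that (i) the desorption branch jumps exactly at the bulk spinodal, both at low temperature and moderate wetting in any percolating pore space, and at every subcritical temperature in a dilute matrix; (ii) cavitation in a finite sample obeys a sharp logarithmic law, at every porosity and subcritical temperature; (iii) the exact equilibrium isotherm is smooth at all temperatures up to a porosity strictly above the percolation threshold; and (iv) the regimes (i) and (iii) overlap.

The model is that of Ref. [1], on the bcc lattice $\mathbb Z^3\cup(\mathbb Z^3+(\frac12,\frac12,\frac12))$ with neighbor vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$. In units where $w_{ff}=k_B=1$,

$$\mathcal H=-\sum_{\langle ij\rangle}\tau_i\eta_i\tau_j\eta_j-y\sum_{\langle ij\rangle}\big[\tau_i\eta_i(1-\eta_j)+\tau_j\eta_j(1-\eta_i)\big]. \tag{1}$$

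Here $\tau_i=0,1$ is the fluid occupancy. Independently, each site is a pore ($\eta_i=1$) with probability $p\in(0,1)$ and matrix otherwise. We write $k_i$ for the number of matrix neighbors of $i$, $\theta(p)$ for the probability that a site lies in an infinite pore cluster, and $p_c$ for the percolation threshold. Throughout, $y\ge1$.

The mean-field grand potential $\Omega$ is obtained by replacing $\tau_i\eta_i$ by $\rho_i$ in (1) and adding $\sum_i[T\rho_i\ln\rho_i+T(\eta_i-\rho_i)\ln(\eta_i-\rho_i)-\mu\rho_i]$. Its stationary points satisfy

$$\rho_i=\eta_i\,f\Big(\mu+yk_i+\sum_{j\sim i}\rho_j\Big),\qquad f(x)=\frac1{1+e^{-x/T}}. \tag{2}$$

It is convenient to use the vacancy density $v_i=\eta_i-\rho_i$. Let $G(v)=T\ln[v/(1-v)]$ and $A(v)=8v-G(v)$. Below the bulk mean-field critical temperature $T=2$, the function $A$ has a local minimum at $v_s$, which is the liquid spinodal:

$$v_s=\tfrac12\big(1-\sqrt{1-T/2}\big),\qquad \mu_{sp}=A(v_s)-8 .$$

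Put $g=A-A(v_s)$. Apart from $v_s$, it has a single zero $v_g>v_s$, the gas state. It is positive on $(0,v_g)\setminus\{v_s\}$, diverges at $0$, and is negative beyond $v_g$. Near $v_s$,

$$g(v)=b(v-v_s)^2+O(|v-v_s|^3),\qquad b=32\sqrt{1-T/2}\,/\,T .$$

With $\delta=\mu_{sp}-\mu$, Eq. (2) becomes

$$v_i=\eta_i\,f\Big(\sum_{j\sim i}v_j-A(v_s)+\delta-(y-1)k_i\Big). \tag{3}$$

At a pore site this is equivalent to

$$\Delta v_i+g(v_i)+\delta=(y-1)k_i,\qquad \Delta v_i=\sum_{j\sim i}(v_j-v_i). \tag{4}$$

On slowly varying functions, $\Delta$ reduces to $\nabla^2$.

The right side of (3) increases with $v$, $\delta$ and $\eta$. Iteration from $v=0$ therefore converges to the least solution $v^\delta$, which is the desorption state [2]. We define the desorption isotherm by $\rho_{des}(\mu)=p-\mathbb E\,v_0^\delta$, where $\mathbb E$ is the matrix average.

This is the almost sure limit of the density in large cubic samples sealed by matrix walls. Indeed, the solution in such a sample is at most $v^\delta$, and away from the walls it is at least any fixed iterate of the infinite system. The ergodic theorem then gives the limit.

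We use two comparison principles.

**(U)** Suppose $V\ge0$ everywhere, and $0<V_i<1$ and $\Delta V_i+g(V_i)+\delta\le0$ at every pore site. Then $v^\delta\le V$, because the iteration preserves this bound. In particular $v^\delta\le v_s$ for $\delta\le0$.

**(S)** Let $v$ be a solution, $W$ a finite set of pore sites, and $\varphi_t$ a continuous family of functions that starts strictly below $v$ on $W$. Suppose it first touches $v$ at a site $i$ whose neighbors all lie in $W$. Then (4) gives $\Delta\varphi_t+g(\varphi_t)+\delta\le0$ at $i$. If every possible contact can be excluded in this way, the whole family stays below $v$. This is the sliding method [8].

Our low-temperature results hold under an explicit condition: there are $v_s<v_-<v_+<1$ such that

$$v-G(v)>A(v_s)+7(y-1)\quad\text{for all }v\in[v_-,v_+]. \tag{5}$$

This implies $g(v_+)>0$, so $v_+<v_g$. Since $A(v_s)\to0$ as $T\to0$, condition (5) holds at low temperature for every $1\le y<8/7$, with $v_+$ as close to $1$ as desired. For $y=1$ it holds for all $T\le0.12$ with $[v_-,v_+]=[0.8,0.9]$, because $A(v_s)\le A(0.015)<0.623$ while the left side exceeds $0.633$.

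**Theorem 1.** *Let $T<2$. The isotherm $\rho_{des}$ is continuous for $\mu>\mu_{sp}$. Its jump $J=\rho_{des}(\mu_{sp})-\rho_{des}(\mu_{sp}-0)$ satisfies $J\le\theta(p)$. Moreover:*

*(a) If (5) holds, then $J\ge(v_+-v_s)\,\theta(p)$. Thus $J>0$ if and only if the pore space percolates, and $J\to\theta(p)$ as $T\to0$ for $1\le y<8/7$.*

*(b) For every $T<2$ and $v_1<v_g$ there is $p_2<1$, independent of $y$, such that $J\ge v_1-v_s$ for $p\ge p_2$.*

The finite-size law involves one universal number. Let $U_a$ solve

$$U''+\frac2rU'=-(1+U^2),\qquad U(0)=a,\quad U'(0)=0 .$$

This function decreases and tends to $-\infty$ at a radius $R(a)$. We set $R_*=\sup_aR(a)$.

To see that $R_*$ is finite, take $R<R(a)$ and test $-\nabla^2U=1+U^2$ against $\chi=(1-|x|^2/R^2)_+^5$. This gives $\int\chi\le\int(\nabla^2\chi)^2/4\chi$, that is, $R^3\le C/R$.

**Theorem 2.** *Let $T<2$, and consider a sample of $2L^3$ sites, either periodic or sealed. Put*

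$$\delta_L=\frac{T}{32\sqrt{1-T/2}}\left(\frac{8\pi R_*^3\,|\ln p|}{9\ln L}\right)^{4/3}. \tag{6}$$

*For any $\varepsilon,\gamma\in(0,1)$ and $v_1<v_g$, the following hold with probability tending to one as $L\to\infty$.*

*(a) At $\delta=(1-\varepsilon)\delta_L$, every site has $v^\delta_i\le v_s+C(\ln L)^{-2/3}$.*

*(b) At $\delta=(1+\varepsilon)\delta_L$, some site has $v_i^\delta>v_1$. Every pore cluster with at least $\gamma L^3$ sites contains such a site.*

*(c) If (5) holds, every such cluster drains in a single avalanche. At one value of $\delta$ between these two, all its sites pass from $v<v_-$ to $v>v_+$.*

The shift (6) does not depend on $y$. Its origin is that a cavity must be as large as the spinodal length $\ell=(b\delta)^{-1/4}$ in order to empty, while the largest cavity in the sample has volume of order $\ln L$. We first show that $R_*\ell$ is a sufficient radius. We call a region *clean* if it contains no matrix site.

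**Lemma 1.** *Let $\varepsilon>0$ and $v_1<v_g$. There is $c>0$ such that, for small $\delta>0$, every solution exceeds $v_1$ within distance $c\ell$ of the center of any clean ball of radius $(1+\varepsilon)R_*\ell$.*

*Proof.* Put the center at the origin. Choose $v_2$ with $\max(v_1,v_s)<v_2<v_g$, and $\kappa>0$ with $g(v)\ge\kappa(v-v_s)^2$ on $(0,v_2]$.

The first step is a bound of Keller–Osserman type [9]: if the ball of radius $s$ about a site $x_0$ is clean, then $v(x_0)\ge v_s-K/s^2$. Let $Q(x)=Ks^2/(s^2-|x-x_0|^2)^2$, and suppose that $v_s-v-Q$ has a positive maximum at a site $i$ of the open ball. Then $Q(i)<1$, so $i$ is farther than $\sqrt K/2$ from the sphere. For large $K$, Taylor's formula gives $\Delta Q(i)\le CQ(i)^2/K<\kappa Q(i)^2$. But maximality and (4) give $\Delta Q(i)\ge g(v_i)+\delta>\kappa Q(i)^2$. This contradiction proves the bound.

For the second step, let $\ell'=(1+\varepsilon/8)\ell$, and let $W$ be the set of sites within distance $(1+\varepsilon/2)R_*\ell$ of the origin. By the first step there is a constant $M_0$ with $v\ge v_s-M_0/(2b\ell'^2)$ on $W$. Fix a large $M$ and a site $x_0$ with $|x_0|\le\varepsilon R_*\ell/4$. Apply (S) to

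$$\varphi_a(x)=v_s+\frac{\max\{U_a(|x-x_0|/\ell'),\,-M_0\}}{b\ell'^2},\qquad -M_0\le a\le M,$$

with $U_a=-\infty$ beyond $R(a)$. Contact is possible only where $U_a\ge-M_0/2$. Such points lie well inside $W$, and the derivatives of $U_a$ near them are bounded uniformly in $a$. There,

$$\Delta\varphi_a+g(\varphi_a)+\delta=\delta-\frac1{b\ell'^4}+O(\ell^{-5})>0 .$$

No contact occurs, so $v(x_0)>v_s+u$ with $u=M/(b\ell'^2)$, for all such $x_0$.

For the last step, take $s=\varepsilon R_*\ell/8$ and $\chi=(1-|x|^2/s^2)_+^5$. Direct differentiation gives $\nabla^2\chi\ge-C\chi/s^2$. Hence $\Delta\chi\ge-C(\chi\ell^{-2}+\ell^{-4})$, with $C$ independent of $M$. On the ball of radius $2s$, apply (S) to

$$\varphi_t=v_s+u+t\chi,\qquad 0\le t\le v_2-v_s-u .$$

Contact requires $\chi>0$. Since $g(\varphi_t)\ge\kappa(u^2+2ut\chi)$, we have $\Delta\varphi_t+g(\varphi_t)>0$ once $M$ is large. Thus $v>v_s+(v_2-v_s)\chi$, which proves the lemma. ∎

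We also need to know that large pore clusters contain such cavities.

**Lemma 2.** *For large $r$, the probability that the cluster of a given site has at least $n$ sites but contains no center of a clean ball of radius $r$ is at most*

$$(1-q)^{cn/r^3-1},\qquad q=p^{(8\pi/3)r^3+Cr^2}.$$

*Proof.* Cut the lattice into rectangular boxes with integer sides between $3r$ and $7r$, and reveal the box of the given site. Whenever the known part of the cluster is adjacent to a site $z$ of an unrevealed box, reveal that box.

With conditional probability at least $q$, a central ball of radius $r$ in that box, together with a fixed path of length $O(r)$ from $z$ to its center, consists of pores. The cluster then contains that center. A cluster of $n$ sites requires at least $cn/r^3-1$ such trials. ∎

*Proof of Theorem 1.* For $\delta\le-\delta_0<0$, choose $v_l<v_s$ with $g(v_l)=\delta_0$. The map (3) preserves $0\le v\le v_l$ and has Lipschitz constant $8v_l(1-v_l)/T<1$ there in the supremum norm. This gives continuity for $\mu>\mu_{sp}$.

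Next, $J=\mathbb E(v_0^{0+}-v_0^0)$. On a finite cluster at $\delta=0$ we have $f'\le1/8$, and the adjacency matrix has norm less than $8$. By the implicit function theorem, $v^0$ continues to a solution for small $\delta>0$, and $v^\delta$ lies between $v^0$ and this continuation. Finite clusters therefore contribute nothing, and $J\le\theta(p)$.

Now assume (5) and $\delta\ge0$. If $i$ and $j$ are adjacent pores, then $k_j\le7$, and (3) gives

$$v_j\ge h(v_i),\qquad h(v)=f\big(v-A(v_s)-7(y-1)\big).$$

The function $h$ is increasing, and $h(v)>v$ on $[v_-,v_+]$. If $v_i\ge v_-$, applying the inequality back and forth along one edge gives $v_i>v_+$. The same bound then passes to every neighboring pore. We obtain a dichotomy:

$$\text{on a cluster of two or more sites, either all } v_i<v_- \text{ or all } v_i>v_+ . \tag{7}$$

By Lemma 2, every infinite cluster almost surely contains centers of arbitrarily large clean balls. By Lemma 1 and (7), it has $v^\delta>v_+$ throughout for every $\delta>0$. Since $v^0\le v_s$, part (a) follows.

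For part (b), fix $v_2$ with $\max(v_1,v_s)<v_2<v_g$. Choose a smooth radial function $0\le\Psi\le v_2$ with $\Psi(0)=v_2$ and support in $|x|\le2$. Require that it take the value $v_s$ only on the unit sphere, and that it equal $v_s-1+|x|^{-2}$ near that sphere.

For large $\Lambda$, the function $\varphi=\Psi(\cdot/\Lambda)$ satisfies $\Delta\varphi+g(\varphi)>0$ wherever it is positive. Near the level $v_s$ this holds because $\nabla^2|x|^{-2}>0$. Elsewhere $g$ is bounded below by a positive constant and $\Delta\varphi=O(\Lambda^{-2})$. By (S), a translate of $\varphi$ that lies below $v$ stays below it when its center is moved continuously, provided that the ball of radius $2\Lambda+1$ about the center stays clean.

Cut space into cubes of integer side $m\ge4\Lambda+4$. They are clean independently with probability $p^{2m^3}$. The argument of Lemma 2, applied to the lattice of cubes, shows that an infinite face-connected cluster of clean cubes contains arbitrarily large clean balls. For every $\delta>0$, Lemma 1 then places a translate of $\varphi$ below $v^\delta$, and we can move it throughout the cluster.

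Hence $v_0^{0+}\ge v_2$ whenever the origin's cube and its 26 surrounding cubes belong to such a cluster. The probability of this event tends to one as $p\to1$. ∎

To obtain the constant in (6), we must show that no cavity of smaller volume can empty, whatever its shape. This is a nonlinear Faber–Krahn inequality. Write $B_R$ for the ball of radius $R$.

**Lemma 3.** *For $R<R_*$ there is $M$ such that, on every bounded open set $D\subset\mathbb R^3$ with $|D|=|B_R|$, the equation $-\nabla^2U=1+U^2$ has a smooth solution with $|U|\le M$.*

*Proof.* Choose $a$ with $R(a)>R$. Put $u_0=U_a(R)$, $Z=U_a-u_0$ and $\nu=2|u_0|+1$. The function $F(z)=1+(z+u_0)^2+\nu z$ is positive, increasing and convex for $z\ge0$. Let $K_D=(\nu-\nabla^2)^{-1}$ with zero boundary values on $D$. Then $Z=K_{B_R}F(Z)$.

Write $h_1\prec h_2$ if the decreasing rearrangements satisfy $\int_0^sh_1^*\le\int_0^sh_2^*$ for all $s$. We use the concentration comparison theorem [10]: if $h_1\ge0$ on $D$, $h_2$ is radial and nonincreasing on $B_R$, and $h_1\prec h_2$, then $K_Dh_1\prec K_{B_R}h_2$.

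Increasing convex functions preserve $\prec$. By induction, the increasing sequence $z_0=0$, $z_{n+1}=K_DF(z_n)$ satisfies $z_n\prec Z$, and hence $z_n\le\max Z$. Its limit plus $u_0$ is a solution with values in $[u_0,a]$, and it is smooth by elliptic regularity. ∎

The next lemma shows that a single matrix site suffices to anchor the liquid in a whole coarse cell. The strategy follows the enlargement of obstacles for linear problems [11].

**Lemma 4.** *Fix $R<R_*$ and $\varepsilon>0$. Let $\lambda>0$ be small enough, let $m$ be a large enough integer, and put $\ell'=m/\lambda$. Cut space into cubes of side $m$, and group clean cubes that touch, even at a corner, into clusters. If every cluster has volume at most $|B_{R\ell'}|$ and $\delta\le(1-\varepsilon)/(b\ell'^4)$, then $v^\delta\le v_s+C\ell'^{-2}$ everywhere.*

*Proof.* Take $M$ from Lemma 3 for some $R'\in(R,R_*)$, and put $u=M/(b\ell'^2)$. For a cluster $\mathcal C$, apply Lemma 3 on a neighborhood of the closure of $\mathcal C/\ell'$ of volume $|B_{R'}|$, and set

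$$V^{\mathcal C}(x)=v_s+U(x/\ell')/(b\ell'^2).$$

Then $|V^{\mathcal C}-v_s|\le u$. For fixed $\lambda$ only finitely many shapes occur, so Taylor's formula applies uniformly. At the sites of $\mathcal C$ it gives

$$\Delta V^{\mathcal C}+g(V^{\mathcal C})+\delta=\delta-\frac1{b\ell'^4}+O(\ell'^{-5})<0 .$$

We next build a barrier around a matrix site. Let $d(x)$ be the graph distance to the origin, and put

$$\psi(x)=(1+|x|^2)^{-1}+K\,9^{-d(x)} .$$

The lattice Laplacian of the first term is $2|x|^{-4}+O(|x|^{-6})$. For $x\ne0$ we have $\Delta9^{-d}\ge9^{-d}$, because some neighbor of $x$ is closer to the origin. For a large fixed $K$, therefore, $\Delta\psi\ge c_0\psi^2$ at all $x\neq0$, with $c_0>0$. Also $|x|^2\psi\to1$ at infinity.

With $r_0=4m$, define for each matrix site $z$

$$V^z(x)=v_s+\sigma\big[2r_0^{-2}-\psi(x-z)\big].$$

For $0<|x-z|\le r_0$ we have $\psi\ge r_0^{-2}/2$, so $|V^z-v_s|\le3\sigma\psi$. Fix $\sigma$ so small that $V^z>0$ and that $g(V^z)\le\sigma c_0\psi^2/2$ in this range. There,

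$$\Delta V^z+g(V^z)+\delta\le\delta-\sigma c_0/(8r_0^4)<0$$

when $\lambda$ is small. Decreasing $\lambda$ further if necessary, and taking $m$ large, we also have

$$V^z\le v_s-\sigma r_0^{-2}<v_s-u\quad\text{for }|x-z|\le r_0/2,$$

$$V^z\ge v_s+\tfrac12\sigma r_0^{-2}>v_s+u\quad\text{for }|x-z|>r_0 .$$

Define $V_i$ as the minimum of all the $V_i^z$ and, if $i$ lies in a cluster $\mathcal C$, of $V_i^{\mathcal C}$. Then $V<v_s-u$ on every cube that is not clean, and $V\le v_s+u$ everywhere.

Consider a pore site $i$. If the minimum at $i$ is attained by $V^z$, then $|i-z|\le r_0$, and $V\le V^z$ at all neighbors. If it is attained by $V^{\mathcal C}$, each neighbor lies either in $\mathcal C$ or in a cube that is not clean, so $V\le V^{\mathcal C}$ there. In both cases $V$ inherits at $i$ the inequality required by (U). ∎

*Proof of Theorem 2.* We regard the sample as an infinite matrix, extended either periodically or by matrix sites. The length $\ell_L=(b\delta_L)^{-1/4}$ satisfies

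$$p^{(8\pi/3)R_*^3\ell_L^3}=L^{-3}. \tag{8}$$

For (a), choose $1<\omega<(1-\varepsilon)^{-1/4}$ and $R<R_*$ with $\omega R>R_*$. In Lemma 4 take $m=\lfloor\lambda\omega\ell_L\rfloor$. Its condition on $\delta$ then holds with a smaller $\varepsilon$.

If its condition on the clusters fails, there is a connected set of $\lfloor|B_R|/\lambda^3\rfloor+1$ clean cubes. Such a set has a bounded number of shapes and at most $L^3$ positions in the sample. By (8), each is clean with probability at most $L^{-3(\omega R/R_*)^3+o(1)}$. The total probability tends to zero.

For (b), we have $\ell=(1+\varepsilon)^{-1/4}\ell_L$. Choose $r=(1+\varepsilon')R_*\ell$ with $1<1+\varepsilon'<(1+\varepsilon)^{1/4}$. By (8), the number $q$ of Lemma 2 equals $L^{-3+\zeta+o(1)}$ for some $\zeta>0$. The sample contains $L^{3-o(1)}$ disjoint balls of radius $r$, so with probability tending to one some ball is clean.

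By Lemma 2, the probability that some cluster of at least $\gamma L^3$ sites contains no center of such a ball is at most $2L^3\exp(-L^{\zeta+o(1)})$. Lemma 1 gives (b).

Part (c) follows from (a), from (b) with $v_1=v_+$, from the dichotomy (7), and from monotonicity in $\delta$. ∎

We now turn to equilibrium, for which we use the exact Gibbs measure of (1). At $y=1/2$ the model is the site-diluted Ising model, whose transition persists down to $p_c$. For other $y$, Ref. [2] sketched a phase diagram with a limiting porosity that depends on $y$. The next result proves that for $y\ge1$ this limit lies strictly above $p_c$, uniformly in $y$.

**Theorem 3.** *There is $p_1>p_c$ such that the following hold for $p<p_1$ and all $y\ge1$, $T>0$ and $\mu$.*

*(a) The largest change in $\langle\eta_0\tau_0\rangle$ produced by a boundary condition at distance $n$ has matrix average at most $Ce^{-n/\xi}$, where $C$ and $\xi$ depend only on $p$. Almost surely the Gibbs state is unique for all $(y,T,\mu)$, and the equilibrium isotherm is infinitely differentiable in $\mu$.*

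*(b) Consider two mean-field profiles that minimize $\Omega$ with respect to all changes on finite sets. Almost surely, the sites where they differ by more than $60T$ form no infinite cluster.*

*Proof.* We use disagreement percolation [12] in the following form. Group the pore sites into finite connected blocks. Suppose each block $B$ has a configuration whose conditional probability is at least $s_B$, whatever the configuration outside it. Delete the blocks independently with probabilities $s_B$. Then the total variation distance between the laws of a finite set of sites under two boundary conditions is at most the probability that undeleted pores join this set to the boundary.

We also use the exponential decay of connection probabilities in site percolation below $p_c$ [13]. Put $\mu_0=-6y+1/60$. Above $\mu_0$ we find blocks that are pinned full, and below it blocks that are pinned empty.

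*Case $\mu\ge\mu_0$.* A pore with at most two pore neighbors feels a field of at least $1/60$. It is therefore occupied with conditional probability at least $1/2$.

Mark sites independently with probability $s\le1/2$. Call a pore *kept* unless it is marked and has at most two pore neighbors. Let $\Theta_n(p,s)$ be the probability that kept sites join the origin to graph distance $n$. This event is increasing in $\eta$ and decreasing in the marks. Following the method of Aizenman and Grimmett [14], we compare the two kinds of pivotal sites.

Suppose $\eta_i$ is pivotal. Set $\eta_i=0$, and erase the marks within graph distance two of $i$, one at a time. If the connection appears at some step, the last mark erased is pivotal.

Otherwise, restore $\eta_i=1$. This now changes the kept set only by adding $i$, so every connecting path uses $i$. A shortest such path contains at most two neighbors of $i$. Turn the other neighbors into matrix. All pores whose number of pore neighbors changes are unmarked, so the path survives, and no new site becomes kept. The mark of $i$ is now pivotal.

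These modifications involve a bounded number of sites and never add a mark. Russo's formula therefore gives $\partial_p\Theta_n\le-K\,\partial_s\Theta_n$, with $K$ uniform in $n$, in $s\le1/2$, and in $p$ near $p_c$. Enlarging $K$ if necessary and integrating along a line, we find

$$\Theta_n\big(p+\tfrac1{2K},\tfrac12\big)\le\Theta_n(p,0)$$

for $p$ near $p_c$. Hence $\Theta_n(p,\frac12)$ decays exponentially for all $p<p_c+1/(2K)$.

*Case $\mu\le\mu_0$.* Write the neighbor vectors as $\pm a_1,\dots,\pm a_4$, with $a_1+\dots+a_4=0$. Let $B$ be the set of sums $\sum_k\epsilon_ka_k$ with $\epsilon_k\in\{0,1\}$. It is connected and has 15 sites.

The homomorphism $a_k\mapsto2^{k-1}\pmod{15}$ maps $B$ bijectively onto $\mathbb Z_{15}$, so the translates of $B$ by its kernel tile the lattice. Changing one $\epsilon_k$ shows that each site has $d_i\ge4$ neighbors in $B$. The origin has eight.

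Suppose a tile consists entirely of pores. Starting from the empty tile, fill a nonempty subset $S$. Let $e(S)$ be the number of edges inside $S$, and $e'(S)$ the number from $S$ to $B\setminus S$. Each neighbor outside the tile lowers the energy by at most $y$. The change in energy, including the chemical potential term, is thus at least

$$-\mu|S|-e(S)-y\sum_{i\in S}(8-d_i)\ \ge\ \sum_{i\in S}\Big(\frac{d_i}2-2\Big)+\frac{e'(S)}2-\frac14\ \ge\ \frac14 . \tag{9}$$

The last step uses $e'(S)\ge1$ if $S\ne B$, and the origin's eight neighbors if $S=B$. The empty configuration is therefore the most probable one, and has conditional probability at least $2^{-15}$.

Take these tiles as blocks, with $s_B=2^{-15}$, and take all other pores as single blocks with $s_B=0$. Within one tile, deletion lowers the probability of each nontrivial increasing event by $2^{-15}p^{15}$. Lowering $p$ by $x$ lowers that probability by at most $15x$. The undeleted pores are thus stochastically dominated, tile by tile, by site percolation with parameter $p-2^{-15}p^{15}/15$. This parameter is below $p_c$ for all $p$ up to some value strictly above $p_c$.

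Let $p_1$ be the smaller of the limits obtained in the two cases. Neither percolation model depends on $(y,T,\mu)$, so the uniform decay and the simultaneous uniqueness follow.

For smoothness, let $m_n(\mu)$ be the matrix average of $\langle\eta_0\tau_0\rangle$ in the ball of radius $n$ with an empty boundary. Uniformly in $\mu$, we have $|m_{n+1}-m_n|\le Ce^{-n/\xi}$. The derivatives are cumulants, so $|m_n^{(k)}|\le C_k(n^3/T)^k$. The interpolation inequality $\|F^{(k)}\|_\infty^2\le C_k\|F\|_\infty\|F^{(2k)}\|_\infty$ then shows that every derivative of $\sum_n(m_{n+1}-m_n)$ converges uniformly. This proves (a).

For (b) and $\mu\ge\mu_0$, Eq. (2) gives $\rho_i\ge f(1/60)\ge1-60T$ at each pore with at most two pore neighbors.

For $\mu\le\mu_0$, compare a minimizer with the profile obtained by emptying a tile of pores. The mean-field energy is multilinear, so it is an average over independent occupancies. By (9), emptying the tile lowers it by at least $\frac14\max_B\rho_i$. The entropy term rises by at most $15T\ln2$. Hence $\rho_i<60T$ on the tile.

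In both cases, two minimizers differ by at most $60T$ on every block that could be deleted. The remaining pores do not percolate. ∎

Theorems 1 and 3 together give our main conclusion.

**Corollary.** *Let $1\le y<8/7$ and $p_c<p<p_1$. The model has a unique Gibbs state and a smooth equilibrium isotherm at every temperature. Nevertheless, at all sufficiently low temperatures its mean-field desorption branch jumps at $\mu_{sp}$, by an amount that tends to $\theta(p)>0$ as $T\to0$.*

This contrast does not come from comparing two levels of approximation. The avalanche changes the density by nearly one on an infinite connected set. By Theorem 3(b), no such change is possible between mean-field equilibrium states at any $\mu$.

We close with the limits of these results. The interval $(p_c,p_1)$ given by the proof is very narrow, and it does not reach the porosity $p=0.75$ simulated in Ref. [1]. Theorems 1 and 2 do apply at that porosity, but the largest cavity at $L=48$ has only about $3\ln L/|\ln p|\approx40$ sites, so the asymptotic regime of (6) should not be expected at such sizes. The desorption results concern mean-field theory in a sample with no free surface. An external interface may depin before $\mu_{sp}$ is reached [3], and thermally activated nucleation is not included.
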